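\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Clb}{\overline{\mathrm{Cl}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Orders with three-generated ideals]
{Ideal class monoids and overorders for an order with three-generated ideals}
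\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an order in a number field, and suppose that three elements
suffice to generate each of its fractional ideals. Bass orders, cubic
orders and orders of cube-free index have this property.

We give closed formulas, in terms of the conductor and the index, for the
number of genera of fractional $R$-ideals and for the number of overorders
of $R$, and we parametrize the overorders. The degree and the ramification
are arbitrary, and $R$ need not be Gorenstein. We also show that three
cannot be replaced by four. For a family of monogenic quartic orders we
compute both numbers exactly, and they involve the number of points on an
elliptic curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the number of genera of fractional ideals, and the
set of overorders, for every order in a number field whose ideals are
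generated by three elements; see Theorem \ref{thm:main}. No formula of the
same kind exists once four generators are allowed; see Theorem
\ref{thm:quartic} and Corollary \ref{cor:sharp}.

Two cases of the closed formula were known. Cho, Hong and Lee proved it
for Bass orders, whose ideals are generated by two elements
\cite[Theorem~1.2]{CHL}. They later obtained a closed Euler product for
Gorenstein orders in cubic extensions \cite[Theorem~1.1]{CHLc}. Remark
\ref{rmk:comparison} compares our results with these and with other work.

The proof of Theorem \ref{thm:main} has three local steps. We reduce to
Gorenstein overorders (Proposition \ref{prop:closure}), arrange them in a
rooted tree (Proposition \ref{prop:children}), and show that the conductor
and the index determine the shape of this tree (Proposition
\ref{prop:path}).

\subsection{Background on generators and ideal class monoids}

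\subsubsection{Generators and multiplicity}
Let $R$ be an order in a number field $E$, with maximal order $\OO_E$. For
a maximal ideal $w$ of $R$, put
\[
q_w=\#(R/w),\qquad e_w=\dim_{R/w}(\OO_E/w\OO_E).
\]
The integer $e_w$ is the \emph{multiplicity} of $R$ at $w$. For $g\geq2$,
all fractional $R$-ideals are generated by $g$ elements if and only if
$e_w\leq g$ for all $w$ \cite[Section~4]{Ma}. The condition with $g=3$
holds if $R$ contains the ring of integers of a subfield $F$ with
$[E:F]\leq3$. It also holds, in any degree, if $[\OO_E:R]$ is cube-free,
because $q_w^{e_w-1}$ divides this index.

\subsubsection{Ideal class monoids}
We write $\Clb(R)$ for the monoid of fractional $R$-ideals modulo
$E^\times$, and $\Cl(R)$ for its group of invertible elements. The orbits
in $\Cl(R)\backslash\Clb(R)$ are the \emph{genera} of $R$. An
\emph{overorder} of $R$ is a ring between $R$ and $\OO_E$, and
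$\ff(R)=(R:\OO_E)$ is the conductor.

\subsection{Main results}\label{subsec:main}
We first attach an integer $m_w$ and a polynomial $\Phi_w(t)$ to each $w$
with $e_w\leq3$. Let $R_w$ be the completion, $\OO$ its maximal order, and
$\ell$ the length over $R_w$. Put $\fa=w\OO$ and $\delta=\ell(\OO/R_w)$.

If $e_w\leq2$, put $m_w=0$ and $\Phi_w(t)=\delta+1$. If $e_w=3$, factor
the conductor as
\[
\ff(R_w)=\fa^{\,n}\fb,\qquad \fb\subset\OO,\quad \fa\nmid\fb,
\]
and put
\begin{equation}\label{eq:abc}
b=\tfrac12\ell(\OO/\fb),\qquad c=2\delta-3n-2b,\qquad
a=\tfrac12(n-c),\qquad m_w=a+c.
\end{equation}
We shall see that these are nonnegative integers, and that $c=0$ exactly
when $R_w$ is Gorenstein. Let $\rho$ be the number of primes of $\OO$ of
norm $q_w$. Let $\varepsilon=1$ if $\fa$ is square-free, and
$\varepsilon=0$ otherwise. Set
\begin{equation}\label{eq:Phi}
\Phi_w(t)=1+(\rho+1)t+\varepsilon t^2-t^{a+1}+
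\begin{cases}
1-t&\text{if every prime of $\OO$ divides $\fb$},\\
b(1-t^2)&\text{otherwise}.
\end{cases}
\end{equation}
The symbol $[t^m]$ extracts the coefficient of $t^m$ from a power series.

\begin{theorem}\label{thm:main}
Let $R$ be an order in a number field, all of whose fractional ideals are
generated by three elements.
\begin{enumerate}
\item We have
\[
\#\bigl(\Cl(R)\backslash\Clb(R)\bigr)=
\prod_{w\mid\ff(R)}[t^{m_w}]\,
\frac{(1+t)\,\Phi_w(t)}{(1-t)^2(1-q_wt^2)}.
\]
\item The numbers of overorders and of Gorenstein overorders of $R$ are,
respectively,
\[
\prod_{w\mid\ff(R)}[t^{m_w}]\,\frac{\Phi_w(t)}{(1-t)^2(1-q_wt^2)}
\quad\text{and}\quad
\prod_{w\mid\ff(R)}[t^{m_w}]\,\frac{\Phi_w(t)}{(1-t)(1-q_wt^2)}.
\]
\item An overorder of $R$ amounts to a choice of an overorder of each
$R_w$. If $e_w\leq2$, these form a chain. If $e_w=3$, each of them equals
$R_w+w^jG$ for a unique pair consisting of a Gorenstein overorder $G$ of
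$R_w$ and an integer $j\geq0$ with $\ell\bigl(G/(R_w+w^jG)\bigr)=2j$.
\end{enumerate}
\end{theorem}

The orders $G$ in (3) are constructed in Section \ref{subsec:tree}. To
write out the factors in (1), put
$\Gamma_j=\sum_{0\leq i\leq j/2}(2j-4i+1)q_w^i$, which is zero for $j<0$.
If $e_w=3$ and $m=m_w$, the factor at $w$ is
\[
\Gamma_m+(\rho+1)\Gamma_{m-1}+\varepsilon\Gamma_{m-2}-\Gamma_{c-1}+
\begin{cases}
\Gamma_m-\Gamma_{m-1}&\text{if every prime of $\OO$ divides $\fb$},\\
b(\Gamma_m-\Gamma_{m-2})&\text{otherwise}.
\end{cases}
\]
For example, the completion of $\Z[X]/(X^7-p^3)$ at $(p,X)$ has value
semigroup $\langle3,7\rangle$. It is neither Bass nor cubic over a
discrete valuation ring. Here $\delta=6$ and the conductor is $\fa^4$, so
$(a,b,c)=(2,0,0)$. This ring has $p+11$ ideal classes and $p+7$
overorders.

One would like to remove the hypothesis on generators altogether. The
next two statements show that this cannot be done.

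\begin{theorem}\label{thm:quartic}
Let $E$ be a quartic field with $\OO_E=\Z[\theta]$, let $f$ be the minimal
polynomial of $\theta$, and let $p$ be an odd prime which is inert in $E$.
Let $N_p$ be the number of $\F_p$-points on the smooth projective curve of
genus one given by $Y^2=f(X)$. Then $R=\Z[p^2\theta]$ satisfies
\begin{align*}
\#\bigl(\Cl(R)\backslash\Clb(R)\bigr)&=6p^2+16p+21+(p-1)N_p,\\
\#\{\text{overorders of }R\}&=3p^2+6p+13+pN_p.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $E=\Q(\theta)$ with $\theta^4=\theta+1$.
\begin{enumerate}
\item The orders $\Z[9\theta]$ and $\Z[9\theta^2]$ are Gorenstein, and
their ideals are generated by four elements. Both have conductor
$3^6\OO_E$ and index $3^{12}$, and in both the unique singular prime $w$
satisfies $q_w=3$ and $w\OO_E=3\OO_E$. They have $131$ and $135$ genera,
and $70$ and $76$ overorders, respectively.
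\item There is no finite set of polynomials such that, for every inert
prime $p$, the number of genera of $\Z[p^2\theta]$ is the value at $p$ of
one of them.
\end{enumerate}
\end{corollary}

Thus the conductor, the index and the splitting of the singular primes
determine the number of genera for all orders with $g$-generated ideals if
and only if $g\leq3$. We do not give a formula for all orders of
multiplicity four. Any such formula must involve point counts of elliptic
curves.

\begin{remark}[Comparison with earlier work]\label{rmk:comparison}
If all $e_w\leq2$, the factors in Theorem \ref{thm:main} are $\delta+1$, as
in \cite{CHL}. Arpin, Marseglia and Springer \cite{AMS} reproved and
extended the enumeration of overorders in that case, assuming that the
local overorders form chains. In multiplicity three they generally do not.

For cubic rings over a discrete valuation ring $D$ with uniformizer $\pi$,
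Drozd and Skuratovskii \cite{DS} gave normal forms. In particular, every
such ring is $D+\pi^jG$ with $G$ Gorenstein, and this is the model for
Theorem \ref{thm:main}(3). The paper \cite{CHLc} enumerates the overorders
of a cubic order by normal forms, separately for the five splitting types.
It obtains closed formulas for Gorenstein orders and summation formulas for
the others. Theorem \ref{thm:main} gives one closed formula without the
cubic and Gorenstein hypotheses. Since no subring $D$ need exist, we replace
normal forms by a height function on overorders. As in \cite{CHLc}, we pass
from overorders to ideal classes by Marseglia's theorem on orders of type
two \cite{Ma}.

Theorem \ref{thm:quartic} is analogous to du Sautoy's discovery of an
elliptic curve in the subgroup counts of a nilpotent group \cite{dS}.
\end{remark}

\noindent\textbf{Organization.}
Section \ref{sec:prelim} collects facts on multiplicator rings. Section
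\ref{sec:three} proves the local formula in multiplicity three, and Section
\ref{sec:four} contains the quartic computation. Section \ref{sec:global}
deduces the global statements.

\part{Local Theory}

\section*{Notations}

\begin{itemize}
\item In this part, $E$ is a finite \'etale algebra over a non-Archimedean
local field of any characteristic, and $\OO$ is its maximal order. Orders
are taken over the ring of integers of that field. Every order is a finite
product of local orders, its \emph{local factors}.
\item For a local order $T$, we write $\fm_T$, $\kappa_T$ and $\ell_T$ for
the maximal ideal, the residue field and the length. We put
$e(T)=\ell_T(\OO/\fm_T\OO)$ and $T^+=(\fm_T:\fm_T)$. By Nakayama's lemma,
$e(T)=1$ only if $T=\OO$.
\item $M^\vee$ is the trace dual of a fractional ideal $M$. The
\emph{type} $\tau(T)$ of a local order is the minimal number of generators
of $T^\vee$. It is also the length of the socle of $T/xT$, for any
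non-zero divisor $x\in\fm_T$. An order is \emph{Gorenstein} if all its
local factors have type one.
\item $\cl(T)$ is the set of ideal classes $[M]$ with $(M:M)=T$. Thus
$\Clb(R)$ is the disjoint union of the sets $\cl(T)$ over the overorders
$T$ of $R$.
\end{itemize}

\section{Ideal class monoids and multiplicator rings}\label{sec:prelim}

We use the following standard facts; see \cite[Sections~2--3]{Ma}.
\begin{enumerate}
\item[(F1)] Trace duality preserves lengths of quotients, and
$(M:I)^\vee=IM^\vee$. For a non-zero divisor $x$, the length of $M/xM$ is
the same for all fractional ideals $M$.
\item[(F2)] If $T\neq\OO$ is local, then $T^+=(T:\fm_T)$ and
$\ell_T(T^+/T)=\tau(T)$. Hence, if $T$ is Gorenstein, every overorder other
than $T$ contains $T^+$.
\item[(F3)] If $G$ is Gorenstein and $P$ is an overorder, then
$(G:P)\cong P^\vee$, and $P/(G:P)$ has twice the length of $P/G$.
\end{enumerate}

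\begin{proposition}[{\cite[Proposition~3.4 and Main Theorem~3]{Ma}}]
\label{prop:type2}
If $T$ is Gorenstein, then $\cl(T)=\{[T]\}$. If $T$ is local of type two,
then $\cl(T)$ consists of the two classes $[T]$ and $[T^\vee]$.
\end{proposition}

The next lemma belongs to the theory of stable ideals \cite{Lip}. We include
a proof because our residue fields are finite.

\begin{lemma}\label{lem:stable}
Let $T\neq\OO$ be a local order and $P$ an overorder.
\begin{enumerate}
\item The local factors $P_i$ of $P$ satisfy
$\sum_i[\kappa_{P_i}:\kappa_T]\,e(P_i)\leq e(T)$. If some $e(P_i)$ equals
$e(T)$, then $P$ is local, $\kappa_P=\kappa_T$ and $\fm_P\OO=\fm_T\OO$.
\item If $\fm_TP$ is principal over $P$, and $P$ has at most $\#\kappa_T$
maximal ideals, then $\fm_TP=xP$ for some $x\in\fm_T$.
\item We have $\tau(T)\leq e(T)-1$, with equality if and only if $\fm_T$ is
principal over $T^+$. In that case $\fm_T=xT^+$ for every $x\in\fm_T$ with
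$x\OO=\fm_T\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (1) is $\ell_T(\OO/J\OO)$, where $J\supset\fm_T$ is the Jacobson
radical of $P$. This proves (1). For each maximal ideal $\mathfrak P$ of
$P$, the map $\fm_T/\fm_T^2\to\fm_TP/\mathfrak P\fm_TP$ is nonzero. A vector
space over $\kappa_T$ is not a union of $\#\kappa_T$ proper subspaces, so
some $x$ avoids all the kernels. This proves (2).

Suppose that $x\in\fm_T$ generates $\fm_T\OO$. Then $xT^+\subset\fm_T$, and
these ideals have colengths $e(T)$ and $\tau(T)+1$ in $T^+$. Since any
generator of $\fm_T$ over $T^+$ is such an $x$, assertion (3) follows
whenever $x$ exists. In general, pass to $T[X]/(g)$, where $g$ is monic of
large degree and irreducible modulo $\fm_T$. This local \'etale extension
preserves $e$ and $\tau$, and commutes with the formation of $\OO$ and
$T^+$. After the extension $x$ exists, by (1) and (2) for $P=\OO$. Finally,
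invertibility of $\fm_T$ over $T^+$ descends, and invertible ideals of a
semilocal ring are principal.
\end{proof}

\begin{remark}\label{rmk:bass}
If $e(R)\leq2$, Lemma \ref{lem:stable} shows that every nonmaximal overorder
is local and Gorenstein with residue field $\kappa_R$. By (F2) the overorders
form a chain with $\ell_R(\OO/R)+1$ members, and each carries one ideal
class. This is the case treated in \cite{CHL,AMS}.
\end{remark}

The first step of the following proof goes back to Bass \cite{Bas}.

\begin{lemma}\label{lem:gor3}
Let $G$ be a local Gorenstein order with $e(G)=3$. Then $T=G^+$ is local of
type two, with $e(T)=3$ and $\kappa_T=\kappa_G$. The order $P=T^+$ is
Gorenstein, and
\[
\ell_G(P/G)=3,\qquad (G:P)=\fm_T^2\subset\fm_G,\qquad \fm_GP=\fm_T.
\]
\end{lemma}

\begin{proof}
If $T$ were Gorenstein, $\fm_G$ would be principal over $T$ by Proposition
\ref{prop:type2}, and Lemma \ref{lem:stable}(3) would give $\tau(G)=2$. So
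some local factor of $T$ has type at least two, and hence multiplicity at
least three. Lemma \ref{lem:stable} now gives the assertions on $T$, and
shows that $\fm_T=yP$ for some $y$. By (F2), $\ell_G(P/G)=1+2$.

The $T$-module $\fm_T/\fm_G$ is simple, so $y^2P=\fm_T^2\subset\fm_G$. Thus
$y^2P\subset(G:P)$. Both have colength six in $P$, by (F1) and (F3), so they
are equal. Hence $P^\vee$ is principal and $P$ is Gorenstein. Finally,
$\fm_G\subsetneq\fm_GP\subset\fm_T$ because $P\neq(\fm_G:\fm_G)$.
\end{proof}

\section{Formula for overorders and ideal class monoids in multiplicity three}
\label{sec:three}

Let $R$ be a local order with $e(R)=3$. Write $\fm,\kappa,\ell$ for
$\fm_R,\kappa_R,\ell_R$, and put $q=\#\kappa$. The \emph{colength} of a
submodule is always measured by $\ell$. Define
$\fa,\fb,\delta,a,b,c,m,\rho,\varepsilon$ and $\Phi$ as in Section
\ref{subsec:main}, with $(R,\fm)$ in place of $(R_w,w)$.

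\begin{theorem}\label{thm:local}
Put $Z(t)=\Phi(t)/(1-qt^2)$.
\begin{enumerate}
\item The numbers of Gorenstein overorders, of overorders, and of ideal
classes of $R$ are
\[
[t^m]\frac{Z(t)}{1-t},\qquad [t^m]\frac{Z(t)}{(1-t)^2},\qquad
[t^m]\frac{(1+t)Z(t)}{(1-t)^2}.
\]
\item Every overorder is $R+\fm^jG$ for a unique pair $(G,j)$ such that $G$
is a Gorenstein overorder and $\ell(G/(R+\fm^jG))=2j$.
\end{enumerate}
\end{theorem}

Until the last paragraph of this section, we assume that
\begin{equation}\label{eq:x}
\fa=x\OO\quad\text{for some }x\in\fm,
\end{equation}
and we fix $x$. Then $\ell(M/xM)=3$ for every fractional ideal $M$.

By Lemma \ref{lem:stable}(1), an overorder $T\neq\OO$ has exactly one
nonmaximal local factor, and this factor has residue field $\kappa$. We call
$T$ \emph{double} or \emph{triple} according as the factor has multiplicity
two or three. A double order is Gorenstein. A triple order is local and
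satisfies $\fm_T\OO=x\OO$.

\subsection{Reduction to Gorenstein overorders}

\begin{definition}
For an $R$-module $M$ with $R\subset M\subset\OO$, put
\[
M(j)=R+x^jM\quad(j\geq0),\qquad
h(M)=\max\{j\geq0:\fm\subset xR+x^jM\}.
\]
We call $h(M)$ the \emph{height} of $M$.
\end{definition}

The height is finite because $\fm\neq xR$, and $h(\OO)\geq1$. For $j\geq1$
we have $xR+x^jM(i)=xR+x^{i+j}M$, so
\begin{equation}\label{eq:shift}
h(M(i))=h(M)-i\qquad(0\leq i\leq h(M)).
\end{equation}
For $j\geq1$, the module $M(j)/xM(j-1)$ is nonzero and generated by $1$. It
is simple exactly when $\fm\subset xM(j-1)=xR+x^jM$. Therefore
\begin{equation}\label{eq:step}
\ell\bigl(M(j-1)/M(j)\bigr)\leq2,\quad\text{with equality if and only if }
j\leq h(M).
\end{equation}

\begin{proposition}\label{prop:closure}
Every overorder equals $G(j)$ for a unique Gorenstein overorder $G$ and a
unique $j$ with $0\leq j\leq h(G)$. For such a pair with $j\geq1$, the order
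$G(j)$ is local of type two with maximal ideal $xG(j-1)$, and
$\ff(G(j))=x^j\ff(G)$.
\end{proposition}

\begin{proof}
Let $1\leq j\leq h(G)$. The ideal $xG(j-1)$ of $G(j)$ has colength one. It
lies in $\fa$, and hence in the Jacobson radical. So it is the only maximal
ideal, $G(j)^+=G(j-1)$, and the type is two by \eqref{eq:step}. Moreover,
$\ff(G(j))=(xG(j-1):\OO)=x\ff(G(j-1))$. Uniqueness follows, since $G$ is the
first Gorenstein term of the sequence $G(j),G(j)^+,G(j)^{++},\dots$.

Conversely, let $T$ be a non-Gorenstein overorder. It is triple of type two,
so $\fm_T=xT^+$ by Lemma \ref{lem:stable}(3). By induction on
$\ell(\OO/T)$, write $T^+=G(j-1)$. Then $\fm\subset xG(j-1)$, so
$j\leq h(G)$, and $T=R+\fm_T=G(j)$.
\end{proof}

This proves Theorem \ref{thm:local}(2) under \eqref{eq:x}. Indeed, if
$1\leq j\leq h(G)$, then $\fm G=xG$, so $R+\fm^jG=G(j)$ has colength $2j$ in
$G$. If $j>h(G)$, then $R+\fm^jG$ contains $G(j)$, whose colength is less
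than $2j$ by \eqref{eq:step}.

\subsection{The tree of Gorenstein overorders}\label{subsec:tree}
The \emph{parent} of a double order is its unique minimal overorder, which is
double or maximal. The \emph{parent} of a triple Gorenstein order $G$ is
$G^{++}$, which is Gorenstein by Lemma \ref{lem:gor3}. The Gorenstein
overorders thus form a tree with root $\OO$. A double child has colength one
in its parent, and a triple child has colength three.

Suppose that $G$ is Gorenstein and $h(G)\geq1$. Then $G/xG$ is a Gorenstein
$\kappa$-algebra of dimension three. Let $\LL(G)$ be the set of $R$-modules
$L$ with $G(1)\subsetneq L\subsetneq G$. These are the preimages of the $q+1$
planes in $G/xG$ which contain $1$.

\begin{proposition}\label{prop:children}
A vertex of height zero has no children. If $h(G)\geq1$, then
\begin{enumerate}
\item the double children of $G$ are the members of $\LL(G)$ which are
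Gorenstein rings;
\item the triple children of $G$ are the modules $L(1)$, where $L\in\LL(G)$
is not a ring and $h(L)\geq1$. Distinct $L$ give distinct children.
\end{enumerate}
Every local double order is a child of $\OO$. A triple child $G'$ of $G$
satisfies $\ff(G')=x^2\ff(G)$.
\end{proposition}

\begin{proof}
Let $G'$ be a double child of a vertex $G$. Suppose first that $G'$ is not
local. Then $G'=G_1\times G_2$ with $G_1$ maximal and $e(G_2)=2$, and
$G=G_1\times G_2^+$. The lengths of $G_1/xG_1$ and $G_2/xG_2$ add up to
three, so they are one and two. By Lemma \ref{lem:stable}(3), the Jacobson
radical of $G'$ is $xG$. Hence $h(G)\geq1$.

Suppose next that $G'$ is local. Then $\fm_{G'}=yG$ with $\ell(G/yG)=2$, and
$x=yz$ with $z\in G$ and $\ell(G/zG)=1$. If $G$ is local, its maximal ideal
is $zG$. Otherwise $y$ generates the maximal ideals of its two factors. In
both cases $G=\OO$, and again $h(G)\geq1$.

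In either situation $xG\subset G'$, so $G'\in\LL(G)$. Conversely, if
$L\in\LL(G)$ is a Gorenstein ring, then its minimal overorder is $G$. As $G$
is Gorenstein, $L$ is double by Lemma \ref{lem:gor3}. This proves (1).

Let $G'$ be a triple child of $G$. By Lemmas \ref{lem:gor3} and
\ref{lem:stable}(3), $(G')^+$ has maximal ideal $xG$. Hence $h(G)\geq1$,
$(G')^+=G(1)$ and $(G':G)=x^2G\subset\fm_{G'}$. It follows that
$\ff(G')=((G':G):\OO)=x^2\ff(G)$. The module $L=x^{-1}\fm_{G'}$ contains $1$
and $xG$ and has colength one in $G$, so $L\in\LL(G)$. Also $h(L)\geq1$ and
$G'=L(1)$. Since $(L:L)=G(1)$, the module $L$ is not a ring.

Conversely, let $L$ be as in (2). Since $(xL)^2\subset x^2G\subset xL$, the
module $L(1)$ is a local ring with maximal ideal $xL$. In particular it is
triple and determines $L$. From $G(1)\subset(L:L)\subsetneq L$ we get
$L(1)^+=G(1)$, in which $L(1)$ has colength one. So $L(1)$ is Gorenstein,
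with parent $G(1)^+=G$.
\end{proof}

\begin{lemma}\label{lem:rings}
\leavevmode
\begin{enumerate}
\item The set $\LL(\OO)$ contains exactly $\rho$ rings. All are Gorenstein,
and $1-\varepsilon$ of them are local.
\item Let $G$ be a child of $P$ with $h(G)\geq1$. Put $U=P(1)$ if $G$ is
double, and $U=P(2)$ if $G$ is triple. Then $U$ is a non-Gorenstein ring in
$\LL(G)$. If $G$ is local, there is no other ring in $\LL(G)$. Otherwise
there is exactly one other, and it is Gorenstein and not local.
\end{enumerate}
\end{lemma}

\begin{proof}
Rings in $\LL(G)$ correspond to two-dimensional subalgebras of $G/xG$. There
are five Gorenstein $\kappa$-algebras of dimension three, with the following
numbers of such subalgebras.
\[
\begin{array}{c|ccccc}
&\F_{q^3}&\kappa\times\F_{q^2}&\kappa^3&
\kappa\times\kappa[X]/(X^2)&\kappa[X]/(X^3)\\ \hline
\text{not local}&0&1&3&1&0\\
\text{local}&0&0&0&1&1
\end{array}
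\]
This gives (1), since a non-Gorenstein order has colength at least two in
$\OO$.

In (2), if $G$ is double, then $G(1)\subset P(1)\subset G$. If $G=L(1)$ is
triple, then $h(P)\geq h(L)\geq2$ by \eqref{eq:shift}, and
$G(1)\subset P(2)\subset G$. In both cases $U$ has colength one in $G$ by
\eqref{eq:step}, and is local of type two by Proposition
\ref{prop:closure}. The algebra $G/xG$ is the last one in the table if $G$ is
local, and the one before it otherwise. Since overorders which are not local
are Gorenstein, (2) follows.
\end{proof}

\subsection{Heights and the conductor}
Let $h=h(G)\geq1$ and $L\in\LL(G)$. Since $xG\subset L\subset G$, the height
of $L$ is $h$ or $h-1$. We call $L$ \emph{special} if $h(L)=h$. An edge of
the tree is \emph{special} if the module $L$ which defines it in Proposition
\ref{prop:children} is special. By \eqref{eq:shift}, the children of $G$ have
the following heights.
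\begin{equation}\label{eq:heights}
\begin{array}{c|cc}
&\text{special}&\text{not special}\\ \hline
\text{double}&h&h-1\\
\text{triple}&h-1&h-2
\end{array}
\end{equation}
The condition $h(L)\geq1$ in Proposition \ref{prop:children}(2) says exactly
that the corresponding entry is nonnegative.

By Proposition \ref{prop:closure}, write $R=G_0(c_0)$. Then $c_0=h(G_0)$,
since otherwise $G_0(c_0+1)$ would be an overorder strictly smaller than $R$.

\begin{proposition}\label{prop:path}
\leavevmode
\begin{enumerate}
\item The special edges are exactly the edges of the path from $\OO$ to $G_0$.
\item After $\OO$, this path passes through $b$ double orders and then
through $a$ triple orders. Moreover $c_0=c$ and $h(\OO)=m$.
\item The path contains a local double order if and only if every prime of
$\OO$ divides $\fb$. In that case $b=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\LL(G)$ has at most one special member. By
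\eqref{eq:step}, multiplication by $x^{h-1}$ induces an isomorphism
$G/G(1)\to G(h-1)/G(h)$. If $L\neq L'$ were both special, we would get
\[
\fm\subset xL(h-1)\cap xL'(h-1)=xG(h),
\]
which contradicts the definition of $h$.

Suppose that the edge from $P$ to $G$ is not special and that $h(G)\geq1$.
By \eqref{eq:shift} and \eqref{eq:heights}, the ring $U$ of Lemma
\ref{lem:rings} has height $h(G)$. So $U$ is the special member of $\LL(G)$,
and it defines no child. Hence an edge which is not special is never followed
by a special edge.

Now consider $\phi(G)=\ell(\OO/G)+2h(G)$, the colength of $G(h(G))$ in $\OO$.
We have $\phi(G)\leq\delta=\phi(G_0)$. By \eqref{eq:heights}, $\phi$
increases by one along a special edge and decreases by one along any other
edge. Thus the edge ending at $G_0$, if there is one, is special, and so are
all the edges before it. No special edge starts at $G_0$. Since at most one
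special edge starts at each vertex, (1) follows.

By Lemma \ref{lem:rings}, a triple order has only triple children. So the
path passes through $b_0$ double orders and then $a_0$ triple orders, for
some $a_0,b_0\geq0$. Let $B$ be its last vertex which is not triple.
Propositions \ref{prop:closure} and \ref{prop:children}, together with (F3)
and \eqref{eq:heights}, give
\[
\ff(R)=\fa^{2a_0+c_0}\ff(B),\quad \ell(\OO/\ff(B))=2b_0,\quad
\delta=b_0+3a_0+2c_0,\quad h(\OO)=a_0+c_0.
\]
If $B$ is a local double order, then $b_0=1$. So $\ff(B)\subset\fm_B$ has
colength two in $\OO$ and is divisible by every prime of $\OO$. Otherwise $B$
has a maximal local factor, and some prime of $\OO$ does not divide $\ff(B)$.
In both cases $\fa\nmid\ff(B)$, so $\ff(B)=\fb$. Comparison with
\eqref{eq:abc} gives $(a_0,b_0,c_0)=(a,b,c)$, which proves (2) and (3).
\end{proof}

\subsection{The counting formula}

\begin{proof}[Proof of Theorem \ref{thm:local}]
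Consider the infinite rooted tree with the following numbers of children.
\[
\begin{array}{c|ccc}
\text{vertex}&\text{nonlocal double}&\text{local double}&\text{triple}\\ \hline
\text{root}&\rho+\varepsilon-1&1-\varepsilon&q+1-\rho\\
\text{nonlocal double}&1&0&q-1\\
\text{local double, or triple}&0&0&q
\end{array}
\]
Mark a path as in Proposition \ref{prop:path}. Give an edge cost one if it
ends at a double vertex and cost two if it ends at a triple vertex, and lower
the cost of each marked edge by one. The cost of a vertex is the total cost
of the path to it from the root. The edges of cost zero start at vertices of
cost $0<m$. By Proposition \ref{prop:children}, Lemma \ref{lem:rings} and
\eqref{eq:heights}, the Gorenstein overorders therefore correspond to the
vertices of cost at most $m$, and $G$ has cost $m-h(G)$.

We compute the series $\sum t^{\text{cost}}$ over all vertices, at first with
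no marked edges. For the subtree starting at a local double or triple vertex,
with costs measured from that vertex, it is $\Pi=1/(1-qt^2)$. For a nonlocal
double vertex it satisfies $\Pi'=1+t\Pi'+(q-1)t^2\Pi$, so $\Pi'=(1+t)\Pi$.
For the whole tree it is
\[
1+(\rho+\varepsilon-1)t\Pi'+(1-\varepsilon)t\Pi+(q+1-\rho)t^2\Pi
=(1+\rho t+\varepsilon t^2)\Pi.
\]
Now mark the edges of the path one at a time, starting from the root. Each
marking divides the contribution of the subtree below that edge by $t$. An
edge ending at a nonlocal double vertex adds $(1-t)\Pi'=(1-t^2)\Pi$. One
ending at a local double vertex adds $(1-t)\Pi$. The edge ending at the
$i$-th triple vertex adds $(t^i-t^{i+1})\Pi$, and these terms sum to
$(t-t^{a+1})\Pi$. The total is $\Phi(t)\Pi=Z(t)$. Hence
\[
\sum_{G\text{ Gorenstein}}t^{\,m-h(G)}\equiv Z(t)\pmod{t^{m+1}}.
\]
By Propositions \ref{prop:closure} and \ref{prop:type2}, a vertex of height
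$h$ accounts for one Gorenstein overorder, $h+1$ overorders and $2h+1$ ideal
classes. These numbers are the coefficients of $t^h$ in $1/(1-t)$,
$1/(1-t)^2$ and $(1+t)/(1-t)^2$. This proves the theorem under \eqref{eq:x}.

Suppose finally that \eqref{eq:x} fails. Then $R$ is Gorenstein by Lemma
\ref{lem:stable}(3). By Lemma \ref{lem:gor3}, $\fm P=\fm_{R^+}$ is principal
over $P=R^{++}$. Lemma \ref{lem:stable}(1)--(2) then forces $P$ to have three
maximal ideals. So $P=\OO$, $\OO/\fa=\kappa^3$, $R^+=R+\fa$, $\ff(R)=\fa^2$
and $\delta=3$. The overorders are $R$ and the preimages of the five
subalgebras of $\kappa^3$, and only $R^+$ is not Gorenstein. The three counts
are thus $5$, $6$ and $7$. This agrees with (1), because $m=1$ and
$Z(t)\equiv1+4t\pmod{t^2}$. For (2), each of the three double orders $G$ has
$\ell(G/R)=2$ and $\fm G\not\subset R$. So the only admissible pair with
$j\geq1$ is $(\OO,1)$, and it gives $R^+$.
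\end{proof}

\section{Quartic orders and an elliptic curve}\label{sec:four}

In this section $p$ is odd, $E/\Q_p$ is the unramified extension of degree
four, $\OO=\Z_p[\theta]$, and $f$ is the minimal polynomial of $\theta$. All
orders in $E$ are local. We put $V=\OO/p\OO=\F_{p^4}$, and denote elements of
$\OO$ and their images in $V$ by the same letters. Let $N_p$ be the number of
$\F_p$-points on the smooth projective model of $Y^2=f(X)$.

\begin{theorem}\label{thm:localquartic}
The order $R=\Z_p[p^2\theta]$ has $3p^2+6p+13+pN_p$ overorders and
$6p^2+16p+21+(p-1)N_p$ ideal classes.
\end{theorem}

\subsection{Ideal classes of $\Z_p+pB$}
Some overorders of $R$ have type three, so Proposition \ref{prop:type2} does
not suffice. We treat them by the classical reduction of lattices to
subspaces over the residue field (cf.\ \cite{DR}).

Let $A$ be a commutative $\F_p$-algebra of dimension four. Call a plane $W$
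in a four-dimensional $A$-module \emph{admissible} if
$\{y\in A:yW\subset W\}=\F_p$. Then $A/\F_p$ embeds in $\Hom(W,AW/W)$, so $W$
generates the module. The group $A^\times/\F_p^\times$ acts freely on the
admissible planes. Let $\nu(A)$ be the number of orbits when the module is
$A$ itself.

\begin{lemma}\label{lem:nu}
We have $\nu(\F_{p^4})=p$ and $\nu(\F_{p^2}[X]/(X^2))=p-1$. If $A$ is local
with residue field $\F_p$ and has $s$ lines of square zero, then
$\nu(A)=(p^2+p+1-s)/p$.
\end{lemma}

\begin{proof}
There are $\#\mathbb P^1(A)\,\#A^\times$ pairs generating the unit ideal, and
$(p+1)\#A^\times$ of them are linearly dependent over $\F_p$. Dividing the
difference by $\#\mathrm{GL}_2(\F_p)=(p-1)(p^3-p)$ gives the number of planes
$W$ with $AW=A$. The stabilizer $A'\subset A$ of such a plane acts faithfully
on it. If $A'\neq\F_p$, then $\dim A'=2$ and $W$ is a cyclic $A'$-module, so
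$W=A'y$ with $y\in A^\times$. Each two-dimensional subalgebra $A'$ arises
from exactly $\#A^\times/\#A'^\times$ planes. Hence
\[
\nu(A)=\frac{\#\mathbb P^1(A)-p-1}{p^3-p}-\sum_{A'}\frac{p-1}{\#A'^\times}.
\]
In the three cases, $\#\mathbb P^1(A)$ is $p^4+1$, $p^4+p^2$ and $p^4+p^3$.
The sum over $A'$ is $\frac1{p+1}$, $\frac1{p+1}+\frac{p+1}p$ and $\frac sp$,
respectively.
\end{proof}

Let $\cl_2(T)\subset\cl(T)$ be the set of classes which need exactly two
generators over $T$.

\begin{lemma}\label{lem:weights}
Let $B$ be an order in $E$, and put $T=\Z_p+pB$ and $A=B/pB$. Then
$\#\cl(T)=2+\#\cl_2(T)$. Moreover,
\begin{enumerate}
\item if $\tau(B)\leq2$, then $\#\cl_2(T)=\tau(B)\,\nu(A)$;
\item if $B=\Z_p+pB'$ for an order $B'$, then $\#\cl_2(T)=p\cdot\#\cl_2(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order $T$ has maximal ideal $pB$ and type three. Let $(M:M)=T$, and put
$I=BM$ and $I'=(M:B)$. Then $\fm_TM=pI\subset I'\subset M\subset I$, and
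$B/T$ embeds in $\Hom(M/I',I/M)$. The dimensions of $M/I'$ and $I/M$ thus
have product at least three and sum at most four. If they are $(1,3)$, then
$M\cong T$. If they are $(3,1)$, then by (F1) the corresponding pair for
$M^\vee$ is $(1,3)$, so $M\cong T^\vee$. Otherwise they are $(2,2)$ and
$[M]\in\cl_2(T)$. This proves the first assertion.

In the last case, $p(I:I)M\subset pI\subset M$ gives
$p(I:I)\subset\fm_T=pB$. So $[I]\in\cl(B)$, and $M/pI$ is an admissible plane
in $I/pI$. Conversely, if $[I]\in\cl(B)$, the preimage $M$ of an admissible
plane in $I/pI$ satisfies $BM=I$. Then $(M:M)\subset B$, so $(M:M)=T$. Hence
$\#\cl_2(T)$ is the sum, over $[I]\in\cl(B)$, of the number of
$A^\times$-orbits of admissible planes in $\bar I=I/pI$.

In (1), $I$ is $B$ or $B^\vee$ by Proposition \ref{prop:type2}. The module
$B^\vee/pB^\vee$ is the linear dual of $A$, and $W\mapsto W^\perp$ matches
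the orbits in the two cases.

In (2), the radical $J$ of $A$ has dimension three and square zero. An
admissible plane $W$ satisfies $W+J\bar I=\bar I$. Also $W\cap J\bar I=0$,
because $J$ embeds in $\Hom(W/(W\cap J\bar I),\bar I/W)$. So
$[I]\in\cl_2(B)$ and $W$ is a complement of the plane $J\bar I$. Conversely,
an element of $J$ which stabilizes such a complement annihilates $\bar I$,
and $\bar I$ is a faithful $A$-module. Thus all $p^4$ complements are
admissible. They form $p$ orbits under a group of order $p^3$.
\end{proof}

\subsection{The elliptic curve}
Let $H\subset V$ be a subspace of dimension three which contains $1$. It is
not a vector space over $\F_{p^2}$, so
\begin{equation}\label{eq:H}
yH\subset H\ \Longrightarrow\ y\in\F_p.
\end{equation}
Multiplication therefore induces a nondegenerate symmetric form
$Q_H\colon H/\F_p\times H/\F_p\to V/H$. Let $z(H)$ be its number of isotropic
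lines.

\begin{lemma}\label{lem:curve}
The sum of $z(H)$ over the $p+1$ subspaces $H$ containing $1$ and $\theta$
equals $N_p$.
\end{lemma}

\begin{proof}
Let $\psi\colon V\to\F_p$ be the coefficient of $\theta^3$ in the basis
$1,\theta,\theta^2,\theta^3$. The subspaces in question are $\ker\psi$ and
$H_s=\{y:\psi((\theta-s)y)=0\}$ for $s\in\F_p$. In the first, $\theta$ is
isotropic, so $z=2$. This is the number of points at infinity.

The form $\psi(yy')$ on $V$ has determinant $1$ in our basis. So the form
$\psi((\theta-s)yy')$ has determinant $N_{V/\F_p}(\theta-s)=f(s)\neq0$. For
the latter form, $1$ is isotropic and $1^\perp=H_s$. Splitting off a
hyperbolic plane shows that $Q_{H_s}$ has determinant $-f(s)$ modulo squares.
Thus $z(H_s)$ is the number of square roots of $f(s)$ in $\F_p$.
\end{proof}

\subsection{Enumeration of the overorders}

\begin{proof}[Proof of Theorem \ref{thm:localquartic}]
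Let $\OO'$ be the ring of integers of the quadratic subfield of $E$. By
Hensel's lemma, an overorder with residue field larger than $\F_p$ contains
$\OO'$. It is then $\OO'+p^j\OO$ with $0\leq j\leq2$. These three orders are
Gorenstein and contribute three ideal classes.

Any other overorder $T$ has a basis
$1,p^{\lambda_1}u_1,p^{\lambda_2}u_2,p^{\lambda_3}u_3$, where $1,u_1,u_2,u_3$
is a basis of $\OO$ and $1\leq\lambda_1\leq\lambda_2\leq\lambda_3$. We call
$\lambda$ the \emph{shape} of $T$. We claim that the following table is
complete.
\[
\begin{array}{c|c|c}
\lambda&\text{number of overorders }T&\sum_T\#\cl(T)\\ \hline
(1,1,1)&1&p+2\\
(1,1,2)&p^2+p+1&p^2+p+1\\
(1,2,2)&p^2+p+1&2(p^2+p)+(p+1)\\
(1,2,3)&pN_p&pN_p\\
(2,2,2)&1&p^2+2\\
(2,2,3)&p+1&(p+1)(p+3)-N_p\\
(2,2,4)&p^2+p&p^2+p\\
(2,3,3)&1&2p+2\\
(2,3,4)&p+1&2p+(p+2)\\
(2,3,5)&p&p\\
(2,4,4)&1&2\\
(2,4,5)&1&2\\
(2,4,6)&1&1
\end{array}
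\]
Summing each column and adding three gives the theorem.

\smallskip\noindent\textbf{Step (1): the shapes.}
Let $V_i$ be the image of $\OO\cap p^{-i}T$ in $V$. It is spanned by $1$ and
the $u_j$ with $\lambda_j\leq i$. We have $V_iV_j\subset V_{i+j}$ and
$\theta\in V_2$, so $\lambda_1\leq2$ and $\lambda_2\leq4$. If $\lambda_1=1$,
then $\lambda_2\leq2$, since otherwise $V_1=V_2$ would be a quadratic
subfield containing $\theta$. Put $H=\langle1,u_1,u_2\rangle\subset V$. If
$\lambda_3>\lambda_1+\lambda_2$, then $u_1H\subset H$, contrary to
\eqref{eq:H}. Only the thirteen listed shapes remain.

\smallskip\noindent\textbf{Step (2): the number of orders.}
If $\lambda_3\leq2\lambda_1$, every lattice of shape $\lambda$ is a ring.
This gives the first three rows, where the lattice contains $p^2\OO$. A
lattice of shape $(1,2,3)$ is an overorder of $R$ exactly when
$u_1^2,\theta\in H$. By Lemma \ref{lem:curve} there are $N_p$ such flags
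$V_1\subset H$. Each comes from $p$ lattices, obtained by replacing $u_1$
with $u_1+spu_3$ for $0\leq s<p$.

If $\lambda_1=2$, we may take $u_1=\theta$ and write
$T=\Z_p\oplus\Z_pp^2\theta\oplus\Lambda$, where
$\Lambda\subset\Z_p\theta^2\oplus\Z_p\theta^3$ has elementary divisors
$p^{\lambda_2},p^{\lambda_3}$. For $\lambda_3\leq4$ every $\Lambda$ occurs.
Their number is $1$, $p+1$ or $p^2+p$ according as $\lambda_3-\lambda_2$ is
$0$, $1$ or $2$. For $\lambda_3\geq5$ the only condition is
$p^4\theta^2\in\Lambda$, because the other products of basis vectors lie in
$p^{\lambda_3}\OO$. It leaves the $p$ lattices
$\langle p^3(\theta^2+sp\theta^3),p^5\theta^3\rangle$ when $\lambda_2=3$, and
the single lattice $\langle p^4\theta^2,p^{\lambda_3}\theta^3\rangle$ when
$\lambda_2=4$.

\smallskip\noindent\textbf{Step (3): the types.}
Let $X_i$ be the class of $p^{\lambda_i}u_i$ in $T/pT$. These classes span the
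radical, and $X_iX_j=0$ whenever $\lambda_i+\lambda_j>\lambda_3$. In
particular $X_3$ lies in the socle.

Suppose that $\lambda_3=\lambda_1+\lambda_2$. Taking the coefficient of $X_3$
in a product defines a symmetric form on $\langle X_1,X_2\rangle$. If
$\lambda_1=\lambda_2$, this form is $Q_H$. If $\lambda_1<\lambda_2$, then
$X_2^2=0$ and $u_1^2\in V_{2\lambda_1}\subset H$. So $u_1u_2\notin H$ by
\eqref{eq:H}, and $X_1$ pairs nontrivially with $X_2$. In both cases the form
is nondegenerate. Hence $T$ is Gorenstein and $\#\cl(T)=1$.

Suppose that $\lambda_3<\lambda_1+\lambda_2$. Then $X_2$ also lies in the
socle. If $X_1^2\neq0$, then $T$ has type two and $\#\cl(T)=2$. If $X_1^2=0$,
that is, if $p^{2\lambda_1-1}u_1^2\in T$, then $T$ has type three. In that
case $T=\Z_p+pB$ with $B=T^+$, by Lemma \ref{lem:stable}(3).

\smallskip\noindent\textbf{Step (4): the orders of type three.}
The condition $X_1^2=0$ holds exactly in the following cases. We apply Lemmas
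\ref{lem:nu} and \ref{lem:weights}, with $A=B/pB$.
\begin{itemize}
\item Shape $(1,1,1)$. Here $B=\OO$, so $\#\cl(T)=p+2$.
\item Shape $(2,2,2)$. Here $B=\Z_p+p\OO$, so $\#\cl(T)=p^2+2$.
\item Shape $(1,2,2)$ with $V_1=\F_{p^2}$. Here $B=\OO'+p\OO$ and
$A\cong\F_{p^2}[X]/(X^2)$, so $\#\cl(T)=p+1$.
\item Shape $(2,2,3)$, with one order for each $H$ containing $1$ and
$\theta$. Here $B$ has shape $(1,1,2)$ and is Gorenstein. Multiplication on
the radical of $A$ is given by $Q_H$, so there are $1+pz(H)$ lines of square
zero. Thus $\#\cl(T)=p+3-z(H)$, and Lemma \ref{lem:curve} gives the sum.
\item Shape $(2,3,3)$. Here $B=\Z_p+\Z_pp\theta+p^2\OO$ has type two, and
$A\cong\F_p[X,Y]/(X^3,XY,Y^2)$ has $p+1$ lines of square zero. Thus
$\#\cl(T)=2p+2$.
\item Shape $(2,3,4)$ with $\theta^2\in H$. Here $B=\Z_p[p\theta]$, and
$A\cong\F_p[X]/(X^4)$ has $p+1$ lines of square zero. Thus $\#\cl(T)=p+2$.
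\end{itemize}
Together with Step (3), this gives the last column of the table.
\end{proof}

\begin{remark}
The orbital integral of $R$ is $\sum_T\#\cl(T)\,[\OO^\times:T^\times]$
\cite[Proposition~2.6]{CHL}. For $T$ of shape $\lambda$, the unit index is
$p^{\lambda_1+\lambda_2+\lambda_3-3}(p^4-1)/(p-1)$. So the terms $pN_p$ and
$-N_p$, of shapes $(1,2,3)$ and $(2,2,3)$, cancel in this weighted sum. This
is consistent with the polynomiality of orbital integrals in \cite{KT}. The
elliptic curve is visible in the ideal class monoid but not in the orbital
integral.
\end{remark}

\part{Global Theory}

\section{Formula for genera and overorders in a number field}
\label{sec:global}

We return to the notation of the Introduction. The passage from local to
global is the following result.

\begin{proposition}[{\cite[Proposition~5.3 and its corollary]{CHL}}]
\label{prop:localglobal}
For any order $R$ in a number field, completion at the maximal ideals $w$
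induces bijections
\[
\Cl(R)\backslash\Clb(R)\cong\prod_w\Clb(R_w),\qquad
\{\text{overorders of }R\}\cong\prod_w\{\text{overorders of }R_w\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The order $R_w$ is maximal unless $w\mid\ff(R)$, and an overorder is
Gorenstein exactly when all its completions are. Combine Proposition
\ref{prop:localglobal} with Remark \ref{rmk:bass} at the primes with
$e_w=2$, and with Theorem \ref{thm:local} at those with $e_w=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
The order $\Z[p^2\theta]$ is maximal away from $p$. Its completion at $p$ is
the local order of Theorem \ref{thm:localquartic}. Apply Proposition
\ref{prop:localglobal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The polynomial $f=X^4-X-1$ has square-free discriminant $-283$, and
$\theta=(\theta^2)^2-1$. Hence $\OO_E=\Z[\theta]=\Z[\theta^2]$. Modulo $3$,
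$f$ has no root and its discriminant is not a square, so $3$ is inert.

(1) Both orders are monogenic, hence Gorenstein, and both have shape
$(2,4,6)$ at $3$. This gives the stated invariants. The minimal polynomial of
$\theta^2$ is $g=X^4-2X^2-X+1$. At $0,1,2\in\F_3$, the values of $f$ are
$-1,-1,1$ and those of $g$ are $1,-1,1$. So $N_3=4$ for $f$ and $N_3=6$ for
$g$, and Theorem \ref{thm:quartic} gives the four numbers.

(2) By the classical invariant theory of binary quartics, the Jacobian of
$Y^2=f(X)$ is $Y^2=X^3+4X+1$. Its $j$-invariant $1728\cdot256/283$ is not an
integer, so it has no complex multiplication. Write $N_p=p+1-\alpha_p$. For
an odd inert prime $p$, the number of genera of $\Z[p^2\theta]$ is
\[
7p^2+16p+20-(p-1)\alpha_p.
\]
Fix a polynomial $P$, and let $\Sigma$ be the set of such primes at which this
number equals $P(p)$. On $\Sigma$, the integer $\alpha_p$ is given by a
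rational function of $p$. If $\Sigma$ is infinite, Hasse's bound
$|\alpha_p|\leq2\sqrt p$ forces this function to be bounded at infinity. So
$\alpha_p$ takes only finitely many values on $\Sigma$. For an elliptic curve
over $\Q$ without complex multiplication, the primes with a given trace of
Frobenius have density zero \cite[\S8]{Se}. Hence $\Sigma$ has density zero.
Since $3$ is inert, the inert primes have positive density by Chebotarev's
theorem. Finitely many sets $\Sigma$ therefore cannot cover them.
\end{proof}

\end{document}
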